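\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\begin{document}

\title{Electromagnetically-induced transparency takes the Raman gradient echo memory beyond the efficiency limit of gradient-free memories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
The efficiency of an ensemble quantum memory is limited by its optical depth $d$. For 3-level atoms with a uniform control field and no frequency gradient, Gorshkov et al.\ found an optimum that no pulse shape, control shape or detuning can improve. In this work, we prove that the Raman gradient echo memory (GEM) exceeds this optimum at every optical depth, for both forward and backward recall. A weak linear gradient suffices, if it is ordered so that the light passes through electromagnetically-induced transparency. We also solve the lossy 3-level equations exactly for an exponential gradient. This gives the efficiency and its dependence on gradient order in closed form, with an optimal detuning of $d/2\pi$ linewidths at large $d$. At $d=400$ the forward efficiency is 95.8\%, compared with 91.4\% in earlier GEM simulations and less than 93.8\% for every gradient-free protocol. Finally, we prove that the backward efficiency for long pulses, optimised over pulse shape and static gradient, peaks at a finite, nonzero detuning.

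\section{Introduction}
Quantum networks need memories that return a photon with high probability \cite{lvovsky,heshami}. In a 3-level ensemble memory, a control field maps the signal light onto a long-lived spinwave and later maps it back. Electromagnetically-induced transparency (EIT) does this on resonance \cite{fleischhauer}, and has reached an efficiency of 92\% \cite{hsiao}. The gradient echo memory (GEM) \cite{hetet2,hetet3}, in its Raman form, works off resonance and adds a frequency gradient along the ensemble, which is flipped for recall. It has reached 87\% \cite{hosseini,cho}.

The benchmark for these memories is due to Gorshkov et al.\ \cite{gorshkovPRL,gorshkovII}. With a spatially uniform control and no gradient, the optimised EIT, Raman and fast photon-echo protocols all have the same efficiency. It depends only on the optical depth and the direction of recall. We call it the \textit{gradient-free limit}.

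Inhomogeneous broadening is usually added for other purposes. It raises multimode capacity \cite{nunn}, and reversing it can slightly improve the storage of a prescribed short pulse \cite{gorshkovIII}. Broadened lineshapes have been optimised for EIT storage \cite{shinbrough}. Shaped gradients \cite{sparkes} and combinations of GEM with EIT \cite{kurzyna} have been used for time-frequency processing. The two-level GEM with a linear gradient has been solved analytically \cite{longdell,arslanov,zhang}.

Everett et al.\ \cite{everett} found that Raman GEM is more efficient when the light approaches the Raman line through the neighbouring EIT window than when it approaches through the electromagnetically-induced absorption (EIA) on the other side. They named this the \textit{gradient-order effect}, estimated it from the steady-state spectrum, and observed it in cold rubidium. Their simulations with Gaussian pulses peak at a moderate detuning, with efficiencies of 0.914 at $d=400$ and 0.945 at $d=1000$. That work leaves open whether the transparency only recovers part of the loss of an unoptimised protocol, or raises what a given optical depth can achieve.

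In this work, we show that it raises what can be achieved. We first find an exponential gradient for which the memory can be solved exactly, including scattering and dephasing, Eqs.~(\ref{eq:exact}) and (\ref{eq:B}). At the two optical depths above, its loss is less than half of that in Ref.~\cite{everett}, and at least 30\% below that of any gradient-free protocol with forward recall.

We then return to the ordinary linear gradient, and prove that the EIT order exceeds the gradient-free limit at every optical depth and in both directions of recall, Eq.~(\ref{eq:linear}). Last, we show that for backward recall no static gradient gives any gain on resonance or at infinite detuning. The peak at moderate detuning therefore survives full optimisation.

\section{Theory}
We use the weak-signal model of Refs.~\cite{gorshkovII,everett}. Position $z\in[0,1]$ is the fraction of the atoms that the light has passed, and time is in units of $2/\Gamma$, where $\Gamma$ is the linewidth. The resonant transmission without control is $e^{-d}$, and we put $D=d/2$ and $\tau=4/d$. The signal $\E$, polarization $P$ and spinwave $S$ obey
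\begin{equation}
\begin{aligned}
\partial_z\E&=i\sqrt D\,P,\\
\partial_tP&=-(1-i\Delta)P+i\sqrt D\,\E+i\Omega S,\\
\partial_tS&=(i\delta(z)-\gamma)S+i\Omega P.
\end{aligned}\label{eq:model}
\end{equation}
Here $\Delta$ is the one-photon detuning, $\delta(z)$ the 2-photon detuning, $\gamma$ the dephasing rate, and $\Omega\Gamma$ the control Rabi frequency. Transparency occurs at $\delta=0$ and Raman absorption near $\delta=\Omega^2/\Delta$. The EIT order is thus $\Delta\,\delta'(z)>0$ during storage, and the EIA order has the opposite sign. The substitution $(\E,P,S)\to(\bar\E,-\bar P,\bar S)$ reverses the signs of both $\Delta$ and $\delta$.

\paragraph{Efficiency as a spinwave overlap.}
A unit-energy pulse $f(t)$ enters during $t<0$ and leaves a spinwave $S_f(z)$. The control and gradient are switched off, and any remaining $P$ decays. We omit the amplitude factor $e^{-\gamma t_h}$ for the hold time $t_h$. Forward recall uses the same control and the mirrored profile $\delta(1-z)$. For a linear gradient this is the usual flip.

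Eliminate $\E=f+i\sqrt D\,VP$, where $VP=\int_0^zP\,dz'$, and write Eq.~(\ref{eq:model}) as $\partial_tX=\A X+bf$, with $X=(P,S)$ and $b=(i\sqrt D,0)$. Under the bilinear pairing $[X,Y]=\int_0^1X(z)\cdot Y(1-z)\,dz$, both $V$ and the control coupling are symmetric, while $\delta(z)$ transposes to $\delta(1-z)$. The recall generator is therefore the transpose of $\A$. The field recalled from $Y=(0,S_f)$ is then $\E_{\rm out}(t)=[e^{\A t}b,Y]$.

A second unit-energy input $g$ would store the state $\int_0^\infty e^{\A t}b\,g(-t)\,dt$. Hence
\begin{equation}
M=\int_0^\infty g(-t)\E_{\rm out}(t)\,dt=\int_0^1S_f(z)S_g(1-z)\,dz.\label{eq:overlap}
\end{equation}
The efficiency of recall into the single mode $\bar g(-t)$ is $|M|^2$. The total efficiency $\eta$ is its maximum over $g$.

For backward recall we assume phase matching, as in Ref.~\cite{gorshkovII}, and reverse both $\delta$ and $\Delta$, as in the time-reversal scheme of Ref.~\cite{tittel}. The same argument and the conjugation symmetry give
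\begin{equation}
M_{\rm back}=\int_0^1S_f(z)\overline{S_g(z)}\,dz.\label{eq:back}
\end{equation}

\paragraph{An exactly solvable gradient.}
Take a constant control and $f=g=\sqrt{2\sigma}\,e^{\sigma t}$, with $\sigma>0$. All fields grow as $e^{\sigma t}$ during storage. With
\[
a=1+\sigma-i\Delta,\qquad q(z)=\sigma+\gamma-i\delta(z)+\Omega^2/a,
\]
Eq.~(\ref{eq:model}) becomes, without approximation,
\begin{equation}
S=-\frac{\Omega\sqrt D}{aq}\,\E,\qquad \partial_z\E=-\chi\E,\qquad \chi=\frac Da-\frac{D\Omega^2}{a^2q}.\label{eq:response}
\end{equation}

For a large overlap in Eq.~(\ref{eq:overlap}), we want $S(z)S(1-z)$ to have the same phase everywhere. This is achieved by
\begin{equation}
\delta(z)=\delta_0-\delta_1e^{-\kappa y},\qquad y=z-\tfrac12.\label{eq:profile}
\end{equation}
Define $D_\sigma=D/(1+\sigma)$, and describe the detuning by an angle, $\tan(\theta/2)=(1+\sigma)/\Delta$, so that $a^2=-|a|^2e^{i\theta}$. For any steepness $0<\kappa<D_\sigma\cos\theta$, set
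\begin{equation}
\delta_1=\frac{\sigma+\gamma}{\cos\theta-\kappa/D_\sigma},\qquad
\Omega^2=\frac{\kappa|a|^2\delta_1}{D},\qquad
\delta_0=\delta_1\Big(\frac{\kappa\Delta}{D}+\sin\theta\Big).\label{eq:settings}
\end{equation}
Put $p=\delta_1e^{-i\theta}$ and $\xi=-ie^{-i\theta}$. These settings give $q=p(1+\xi^{-1}e^{-\kappa y})$ and $-D\Omega^2/a^2=\kappa p$. Therefore
\begin{equation}
\chi=\frac Da+\frac{\kappa\xi e^{\kappa y}}{1+\xi e^{\kappa y}},\label{eq:chi}
\end{equation}
and integration gives, at $t=0$,
\[
\E=\sqrt{2\sigma}\,e^{-Dz/a}\,\frac{1+\xi e^{-\kappa/2}}{1+\xi e^{\kappa y}},\qquad
S=-\frac{\Omega\sqrt D}{ap}\,\frac{\xi e^{\kappa y}}{1+\xi e^{\kappa y}}\,\E.
\]
Since $\xi+\xi^{-1}=-2\sin\theta$,
\[
S(z)S(1-z)=-\frac{\sigma\kappa}{2p}\,\frac{e^{-D/a}(1+\xi e^{-\kappa/2})^2}{(\cosh\kappa y-\sin\theta)^2},
\]
which has a constant phase. We also have $\mathrm{Re}(D/a)=D_\sigma\sin^2(\theta/2)$ and $|1+\xi e^{-\kappa/2}|^2=2e^{-\kappa/2}[\cosh(\kappa/2)-\sin\theta]$. The recall amplitude is thus
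\begin{equation}
\boxed{\;|M|=\frac{\sigma}{\sigma+\gamma}\Big(\cos\theta-\frac{\kappa}{D_\sigma}\Big)e^{-D_\sigma\sin^2(\theta/2)}\,B(\kappa,\theta),\;}\label{eq:exact}
\end{equation}
where
\begin{align}
B&=2e^{-\kappa/2}\int_0^{\kappa/2}\frac{\cosh(\kappa/2)-\sin\theta}{(\cosh w-\sin\theta)^2}\,dw\label{eq:Bint}\\
&=\frac{1}{\cos^2\theta}\Big[1-e^{-\kappa}+2\tan\theta\,\big(1-2e^{-\kappa/2}\sin\theta+e^{-\kappa}\big)\arctan\Big(\frac{1+\sin\theta}{\cos\theta}\tanh\frac\kappa4\Big)\Big].\label{eq:B}
\end{align}
The last step uses the identity
\[
\frac{d}{dw}\frac{\sinh w}{\cosh w-\sin\theta}=\frac{\cos^2\theta}{(\cosh w-\sin\theta)^2}-\frac{\sin\theta}{\cosh w-\sin\theta}
\]
and the substitution $\tanh(w/2)$ in the remaining integral.

Reversing the gradient at fixed detuning, control and offset gives $\delta=\delta_0+\delta_1e^{-\kappa y}$. By the conjugation symmetry this is equivalent to $\theta\to-\theta$. Every factor in Eq.~(\ref{eq:exact}) except $B$ is even in $\theta$, so the gradient-order effect on the single-mode efficiency is exactly
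\begin{equation}
\frac{|M_{\rm EIT}|^2}{|M_{\rm EIA}|^2}=\Big[\frac{B(\kappa,|\theta|)}{B(\kappa,-|\theta|)}\Big]^2>1.
\end{equation}
The inequality holds because the logarithmic derivative of the integrand of Eq.~(\ref{eq:Bint}) with respect to $\sin\theta$ is
\[
\frac{2}{\cosh w-\sin\theta}-\frac1{\cosh(\kappa/2)-\sin\theta}>0.
\]
For the same reason $\partial_\theta|M|>0$ at $\theta=0$. Infinite detuning is never optimal for this gradient.

For large $d$, take $\gamma=0$, $\sigma\to0$, $\kappa=\ln D+O(1)$ and $\Delta=D/\phi$, with $\phi$ fixed. Expanding Eq.~(\ref{eq:exact}) gives
\[
\ln|M|=-\frac\kappa D-e^{-\kappa}+\frac{\pi\phi-\phi^2}{D}+o(1/D).
\]
The three terms are control scattering, leakage and the gain from EIT. The maximum is at $\kappa=\ln D$ and $\phi=\pi/2$. In physical units, the optimal detuning and the loss are
\begin{equation}
\frac{\Gamma\Delta}{2}\simeq\frac{d\,\Gamma}{2\pi},\qquad
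1-|M|^2=\frac{4\ln(d/2)+4-\pi^2+o(1)}{d}.\label{eq:asymptotic}
\end{equation}
EIT adds $\pi^2/d$ to the far-detuned efficiency. Table~\ref{tab:eff} lists values of the exact formula.

\begin{table}[ht]
\centering
\begin{tabular}{ccc|ccc|cc}
$d$&$\kappa$&$|\sin\theta|$&EIT order&$\theta=0$&EIA order&gradient-free&Ref.~\cite{everett}\\\hline
100&4.0&0.055&\textbf{0.878}&0.816&0.652&$\le0.8310$&--\\
400&5.4&0.015&\textbf{0.958}&0.938&0.878&$\le0.9372$&0.914\\
1000&6.3&0.006&\textbf{0.980}&0.971&0.946&$\le0.9707$&0.945
\end{tabular}
\caption{Forward efficiency $|M|^2$ from Eq.~(\ref{eq:exact}), for $\gamma=0$ and $\sigma\to0$. The gradient-free bounds, proved below, apply to the total recalled energy. The last column quotes the published simulations for a linear gradient and a Gaussian pulse.}\label{tab:eff}
\end{table}

\paragraph{Comparison with the gradient-free limit.}
We use the following result from Secs.~III and IV of Ref.~\cite{gorshkovII}. Let $\delta=\gamma=0$, and let $K$ be the operator on $L^2[0,1]$ with kernel
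\begin{equation}
K(x,x')=\tau^{-1}e^{-(x+x')/\tau}I_0\big(2\sqrt{xx'}/\tau\big).\label{eq:K}
\end{equation}
For any detuning and any control $\Omega(t)$, recall from a normalised spinwave $\psi(x)$ has efficiency at most $\langle\psi,K\psi\rangle$, where $x$ is the distance from the exit. Storage into $\psi$ obeys the same bound, with $x$ the distance from the entrance. Both bounds can be attained. With $R$ the reflection $x\to1-x$, the gradient-free limits for backward and forward recall are therefore
\[
\eta_b=\|K\|^2,\qquad \eta_f=\|K^{1/2}RK^{1/2}\|^2.
\]

These limits are usually evaluated numerically, but they can be bounded by hand. Let $L=-\partial_xx\partial_x$ on $x>0$. With $x=r^2/4$, this is minus the radial Laplacian in two dimensions, and Eq.~(\ref{eq:K}) is the kernel of $e^{-\tau L}$. Since $L\ge0$, we have $e^{-\tau L}\le(1+\tau L)^{-1}$.

Choose a smooth $h>0$ on $[0,1]$ such that $h+\tau Lh>0$ and
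\begin{equation}
h(1)+\sqrt\tau\,h'(1)\ge0.\label{eq:robin}
\end{equation}
Expanding $\int_0^1xh^2|(u/h)'|^2dx\ge0$ and integrating by parts gives
\[
\int_0^1x|u'|^2dx\ge\int_0^1\frac{Lh}{h}|u|^2dx+\frac{h'(1)}{h(1)}|u(1)|^2.
\]
In addition, $\int_1^\infty(|u|^2+\tau x|u'|^2)\,dx\ge2\sqrt\tau\int_1^\infty|uu'|\,dx\ge\sqrt\tau\,|u(1)|^2$. Together these give
\[
\langle u,(1+\tau L)u\rangle\ge\int_0^1\frac{|u|^2}{\mu}\,dx,\qquad \mu=\frac{h}{h+\tau Lh}.
\]
Now $\langle\psi,(1+\tau L)^{-1}\psi\rangle$ is the supremum over $u$ of $2\,\mathrm{Re}\langle\psi,u\rangle-\langle u,(1+\tau L)u\rangle$. It follows that $K\le\mu$ as operators, and so
\begin{equation}
\eta_b\le\max_x\mu(x)^2,\qquad\eta_f\le\max_x\mu(x)\mu(1-x).\label{eq:ceiling}
\end{equation}

In particular, $\eta_f\le\Lambda^{-2}$ whenever $h+\tau Lh-\Lambda Rh\ge0$ for a constant $\Lambda>0$. For $h=1+\sum_{j=1}^4h_jy^j$, with $y=x-\frac12$, this residual is $\sum_{j=0}^4r_jy^j$, where
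\begin{gather*}
r_0=1-\Lambda-\tau(h_1+h_2),\qquad r_1=(1+\Lambda)h_1-\tau(4h_2+3h_3),\\
r_2=(1-\Lambda)h_2-\tau(9h_3+6h_4),\qquad r_3=(1+\Lambda)h_3-16\tau h_4,\qquad r_4=(1-\Lambda)h_4.
\end{gather*}
We use the following coefficients.
\begin{center}
\begin{tabular}{c|ccccc|cc}
$d$&$\Lambda$&$h_1$&$h_2$&$h_3$&$h_4$&$h(1)$&$\sqrt\tau\,h'(1)$\\\hline
100&1.097&$-0.1638$&$-2.28$&0.1770&0.58&0.4065&$-0.4042$\\
400&1.033&$-0.0627$&$-3.27$&0.1125&1.43&0.2546&$-0.2533$\\
1000&1.015&$-0.0294$&$-3.75$&0.0616&1.94&0.1768&$-0.1748$
\end{tabular}
\end{center}
In each row $h>0$ and Eq.~(\ref{eq:robin}) holds. Also $r_0>10^{-4}>|r_1|,|r_3|$ and $r_2>|r_4|/4$, so the residual is positive for $|y|\le\frac12$. This proves the bounds in Table~\ref{tab:eff}.

The backward limit is higher, and it too can be exceeded explicitly. At $d=400$, take $h=J_0(2\sqrt{1.3x})$. Then $Lh=1.3h$, $h(1)\approx0.0662$ and $h'(1)\approx-0.6195$, so Eq.~(\ref{eq:ceiling}) gives $\eta_b\le1.013^{-2}<0.9745$.

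For comparison, let $\gamma=0$ and $\sigma\to0$, with $\Sigma=\Omega^2/(\sigma-i\delta)$ fixed. Equation~(\ref{eq:response}) gives
\[
\chi=\frac{D}{1-i\Delta+\Sigma},\qquad |S|^2=-T'(z)\,\frac{\mathrm{Re}\,\Sigma}{1+\mathrm{Re}\,\Sigma},\qquad T(z)=e^{-2\,\mathrm{Re}\int_0^z\chi\,dz'}.
\]
Set $\Delta=60$ and $\Omega^2=174\sigma$, and use a three-step gradient in the EIT order.
\begin{center}
\begin{tabular}{ccccc}
length&$\delta/\sigma$&$\Sigma$&$2\,\mathrm{Re}\,\chi$&stored energy\\\hline
0.4&$2/5$&$150+60i$&2.649&0.6491\\
0.3&$4/3$&$62.64+83.52i$&5.530&0.2762\\
0.3&$5/2$&$24+60i$&16&0.0628
\end{tabular}
\end{center}
The stored energy exceeds 0.988. By Eq.~(\ref{eq:back}), the backward efficiency exceeds $0.976$, which is above $\eta_b$.

\paragraph{A linear gradient at any optical depth.}
We now take $\gamma=0$, a constant control and $\delta=\beta\Omega^2(z-\frac12)$. For long pulses we drop $\partial_tP$, put $a=1-i\Delta$, and measure time in units of $\Omega^{-2}$. Then
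\begin{equation}
\partial_tS=\big[\A_0+i\beta(z-\tfrac12)\big]S+b_0f,\label{eq:adiabatic}
\end{equation}
where
\[
\A_0S=-\frac Sa+\frac D{a^2}\int_0^ze^{-D(z-z')/a}S(z')\,dz',\qquad b_0=-\frac{\sqrt D}{a}e^{-Dz/a}.
\]

Any efficiency reached in this model is approached by the full Eq.~(\ref{eq:model}) as $\Omega\to0$. Indeed, finite sums of rising exponentials are dense among the pulses $f$ and $g$. For an exponential of rescaled rate $\sigma_j$, the exact response (\ref{eq:response}) differs from that of Eq.~(\ref{eq:adiabatic}) only by $a\to a+\Omega^2\sigma_j$.

Let $W$ be the storage map $f\mapsto S_f$, and let $G=WW^\dagger$. By Eqs.~(\ref{eq:overlap}) and (\ref{eq:back}), the efficiency optimised over pulses is the largest eigenvalue of $R\bar GRG$ for forward recall, and of $G^2$ for backward recall. Here $\bar G$ has the complex conjugate kernel. The operator $G$ solves the Lyapunov equation
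\[
\A_0G+G\A_0^\dagger+i\beta(zG-Gz)+b_0b_0^\dagger=0.
\]
Since $\A_0+1/a$ is a Volterra operator, the spectrum of $\A_0$ is the single point $-1/a$, which has negative real part. The Lyapunov equation is therefore invertible, and $G=G_0+\beta G_1+\cdots$ is analytic near $\beta=0$.

The response at $z$ depends only on the atoms upstream. We may thus extend the kernel $G(z,z')$ to all positive arguments and Laplace transform it, with large real variables $u$ and $v$. Writing $m=u+v+\tau uv$ and $N=(au+D)(\bar av+D)$, we find
\[
\frac{Dm}{N}\hat G+i\beta(\partial_u-\partial_v)\hat G=\frac DN,
\qquad \hat G_0=\frac1m,\qquad \hat G_1=-\frac{i\tau N(u-v)}{Dm^3}.
\]
As $\mathrm{Im}\,N=-\Delta D(u-v)$, the real part of the kernel of $G_1$ has transform $-\tau\Delta(u-v)^2/m^3$.

To identify these kernels, use $e^{-sL}e^{-ux}=(1+su)^{-1}e^{-ux/(1+su)}$. It shows that $G_0=K$, as expected. It also shows that the kernel of $e^{-sL}xe^{-sL}$ has transform
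\[
\frac{(1+su)(1+sv)}{(u+v+2suv)^2},
\]
whose $s$-derivative at $s=\tau/2$ is $(u-v)^2/m^3$. Let $\varphi$ be real and supported in $[0,1]$, and put $\psi=e^{-\tau L/2}\varphi$. The imaginary part of $G_1$ is antisymmetric and does not contribute, so
\begin{align}
\langle\varphi,G_1\varphi\rangle
&=-\tau\Delta\,\frac{d}{ds}\int_0^\infty x\,(e^{-sL}\varphi)^2dx\,\Big|_{s=\tau/2}
=2\tau\Delta\int_0^\infty x\psi\,L\psi\,dx\nonumber\\
&=\tau\Delta\int_0^\infty x^2(\psi'^2-\psi\psi'')\,dx.\label{eq:G1}
\end{align}
Integration by parts reduces each of the last two expressions to $\tau\Delta\int_0^\infty(2x^2\psi'^2-\psi^2)\,dx$.

Now let $\varphi$ be the leading eigenfunction of $K$ for backward recall, or of $RK$ for forward recall. Both kernels are continuous and strictly positive. By the Perron--Frobenius--Jentzsch theorem, $\varphi$ is positive, and its eigenvalue is simple and strictly dominant in modulus. In both cases $K\varphi$ is a left eigenfunction, and first-order perturbation theory gives
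\[
\partial_\beta\ln\eta\,\big|_{\beta=0}=2\,\frac{\langle\varphi,G_1\varphi\rangle}{\langle\varphi,K\varphi\rangle}.
\]
With $\eta_0=\eta_b$ or $\eta_f$, this is
\begin{equation}
\boxed{\;\eta=\eta_0\Big[1+\frac{8C_d}{d}\,\beta\Delta+O(\beta^2)\Big],\qquad
C_d=\frac{\int_0^\infty x^2(\psi'^2-\psi\psi'')\,dx}{\int_0^\infty\psi^2\,dx},\;}\label{eq:linear}
\end{equation}
at fixed $d$ and $\Delta$.

It remains to prove that $C_d>0$. We first show that $e^{-sL}$ preserves log-concavity. The Bessel series gives $e^{-sL}\varphi=e^{-x/s}H(x/s)$, where
\[
H(w)=\sum_{n\ge0}c_n\frac{w^n}{n!},\qquad c_n=\frac1{n!}\int_0^{1/s}w^ne^{-w}\varphi(sw)\,dw.
\]
The moments of a log-concave density on the half-line, divided by $n!$, form a log-concave sequence \cite{karlin}. Thus $c_{n+1}/c_n$ is nonincreasing if $\varphi$ is log-concave. The coefficient of $w^n/n!$ in $H'^2-HH''$ is
\[
\sum_{j=0}^n\binom nj\big(c_{j+1}c_{n+1-j}-c_jc_{n+2-j}\big)
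=\sum_{0\le j\le n/2}\Big[\binom nj-\binom n{j-1}\Big]\big(c_{j+1}c_{n+1-j}-c_jc_{n+2-j}\big),
\]
where we have paired $j$ with $n+1-j$. Every factor on the right is nonnegative, so $e^{-sL}\varphi$ is log-concave.

Restriction to $[0,1]$ and reflection also preserve log-concavity. The leading eigenfunction is the normalised limit of $K^n1$ or $(RK)^n1$, so it is log-concave. Hence $\psi'^2-\psi\psi''\ge0$. Equality everywhere would make $H$ an exponential. This is impossible, because $H$ is strictly increasing and is bounded by a multiple of $I_0(2\sqrt{w/s})$. Therefore $C_d>0$.

We conclude that, for every $d>0$ and every finite $\Delta\ne0$, a sufficiently weak linear gradient in the EIT order exceeds the gradient-free limit. This holds for both directions of recall. In the long-pulse model, the same gradient in the EIA order falls below the limit for every input pulse.

\paragraph{The optimum lies at moderate detuning.}
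We stay with long pulses and $\gamma=0$, and allow any bounded static $\delta(z)$. Let
\[
\eta_*(\Delta)=\sup_\delta\|W\|^4
\]
be the backward efficiency optimised over both pulse and profile. Using a different profile for recall cannot improve it, since each recall map is the transpose of a storage map.

Measure time in units of $|a|^2/\Omega^2$, and absorb the uniform light shift into $\delta$. Iterating the Volterra term gives $S_f(z)=\int_0^\infty k(z,t)f(-t)\,dt$, where, up to a constant phase,
\begin{equation}
k=\sqrt D\,e^{-t-Dz/a}\sum_{n\ge0}(D\bar a/a)^nk_n.\label{eq:dyson}
\end{equation}
Here
\[
k_0=e^{i\delta(z)t},\qquad k_{n+1}(z,t)=\int_0^te^{i\delta(z)(t-t')}\int_0^zk_n(z',t')\,dz'\,dt'.
\]
By induction $|k_n|\le(zt)^n/n!^2$, with equality when $\delta=0$.

At $\Delta=0$ all the coefficients in Eq.~(\ref{eq:dyson}) are positive. Then $|k|$ is bounded pointwise by the positive gradient-free kernel, so no gradient helps in either direction of recall. In particular, $\eta_*(0)=\eta_b$.

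For every $\Delta$, the series is dominated term by term by that of the square-integrable function $\sqrt D\,e^{-t}I_0(2\sqrt{Dt})$. The detuning enters only through $1/a$ and $\bar a/a$. Thus $\|W\|$ is continuous in $\Delta\in[0,\infty]$, uniformly in $\delta$, and $\eta_*$ is continuous.

At $\Delta=\infty$, Eq.~(\ref{eq:dyson}) describes the two-level system
\[
\partial_tS=(i\delta(z)-1)S-DVS+\sqrt D\,f,\qquad \E_{\rm out}=f-\sqrt D\int_0^1S\,dz.
\]
Its energy balance gives $\|S_f\|^2=\int_{-\infty}^0e^{2t}(|f|^2-|\E_{\rm out}|^2)\,dt$. The stored energy therefore depends only on $f$ and on the transfer function
\[
\exp\Big[-D\int_0^1\frac{dz}{s+1-i\delta(z)}\Big].
\]
A medium in which all the detunings $\delta(\zeta)$, $0\le\zeta\le1$, occur at every $z$ has the same energy balance and the same transfer function. It stores the same energy.

That medium acts on functions $S(z,\zeta)$, with generator $\A_\perp=I\otimes(i\delta-1)-DV\otimes\Pi$ and input vector $b_\perp=\sqrt D$, where $\Pi$ averages over $\zeta$. The transform $\hat K=1/m$ implies $2K+D(VK+KV^\dagger)=D|1\rangle\langle1|$. Hence
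\[
\A_\perp(K\otimes I)+(K\otimes I)\A_\perp^\dagger+b_\perp b_\perp^\dagger=-2K\otimes(I-\Pi)\le0.
\]
Multiply by $e^{\A_\perp t}$ on the left and its adjoint on the right, and integrate over $t>0$. Since $\|e^{\A_\perp t}\|\le e^{-t}$, this gives $W_\perp W_\perp^\dagger\le K\otimes I$. The stored energy is at most $\|K\|$, so $\eta_*(\infty)=\eta_b$. Combining this with Eq.~(\ref{eq:linear}),
\begin{equation}
\eta_*(0)=\eta_*(\infty)=\eta_b<\eta_*(\Delta)\qquad\text{for all }0<\Delta<\infty.\label{eq:peak}
\end{equation}
By continuity, $\eta_*$ attains its maximum at a finite, nonzero detuning, at every optical depth.

\section{Experimental parameters}
We have performed no experiments or simulations. The values here follow from Eqs.~(\ref{eq:settings}) and (\ref{eq:exact}) for the rubidium transition of Ref.~\cite{everett}, with $\Gamma=2\pi\times5.75$ MHz, $d=400$ and $\gamma=0$.

Take $\kappa=5.4$, $\sin\theta=0.015$ and $\sigma=0.0055$, which is an intensity rise time of 5~$\mu$s. The detuning is then 385 MHz and the control Rabi frequency is $2\pi\times9.5$ MHz. The 2-photon detuning is approximately $(59-16.3\,e^{-5.4y})$ kHz. It spans about 240 kHz, comparable to the 300 kHz gradient used in Ref.~\cite{everett}. The single-mode efficiency is 0.958 in the EIT order and 0.878 in the EIA order. Dephasing multiplies these values by $[\sigma/(\sigma+\gamma)]^2$, once the settings are adjusted as in Eq.~(\ref{eq:settings}), and by the decay during the hold. Multi-element coils that produce nonlinear profiles have already been used with GEM \cite{sparkes}.

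The input need not be exponential. For $\gamma=0$, the long-pulse equations are unchanged by a new time variable $s(t)$ if $\Omega^2$, $\delta$ and $|\E|^2$ are all multiplied by $\dot s$. This is the change of clock used in Ref.~\cite{gorshkovII}, applied to the gradient as well. Choosing
\[
\dot s=\frac{f(t)^2}{2\sigma\int_{-\infty}^tf(t')^2\,dt'}
\]
maps any normalised positive envelope $f$, such as a Gaussian, onto the rising exponential. It is then stored with the same efficiency in the long-pulse limit.

\section{Discussion}
Our results do not contradict Ref.~\cite{gorshkovII}, whose fixed branching ratio between emission and scattering assumes a 2-photon detuning that is the same everywhere. By Eq.~(\ref{eq:model}), the local scattering rate is $2|P|^2=(4/d)|\partial_z\E|^2$. Any spatial winding of the optical phase therefore costs efficiency. A gradient controls where the light is absorbed, but it also winds the phase. For the exponential profile, Eq.~(\ref{eq:chi}) gives
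\[
\mathrm{Im}\,\chi=\frac{D\Delta}{|a|^2}-\frac{\kappa\cos\theta}{2(\cosh\kappa y-\sin\theta)}.
\]
The first term is the background dispersion and the second is the Raman dispersion. They oppose each other in the EIT order and add in the EIA order. At large $d$ the Raman phase across the memory tends to $\pi/2$, and the optimal detuning in Eq.~(\ref{eq:asymptotic}) is the one at which the background cancels it.

Everett et al.\ raised the prospect of exploiting the spectral asymmetry without a gradient. For the fully optimised long-pulse memory with backward recall, both ingredients are needed. Without a gradient the optimum does not depend on detuning \cite{gorshkovII}. Without the asymmetry, at zero or infinite detuning, a static gradient gives no gain by Eq.~(\ref{eq:peak}).

The comparisons made here are for one stored mode, a single pass and a uniform control. Cavities and spatially varying controls, such as those studied for atomic arrays \cite{asenjo}, are separate resources. The model also omits four-wave mixing and the transverse variation of the light shift that complicated the measurements at large detuning in Ref.~\cite{everett}.

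We have not found the best possible profile. The loss of the exponential gradient scales as $(\ln d)/d$, while the gradient-free loss scales as $1/d$ \cite{gorshkovII}, so its advantage must end at sufficiently large $d$. Equation~(\ref{eq:linear}) still guarantees a gain there, but does not give its maximum size. Finding that size, and the gain available when several modes are stored together, remain open problems.

\end{document}
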